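\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
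\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal order of adelic equidistribution]{The optimal order of adelic equidistribution of effective divisors on the projective line and refinements for the Weil height and in adelic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal order of the error term in the adelic equidistribution theorem on the projective line over a product formula field. For a possibly inseparable effective divisor having height at most $h\ge0$ and normalized diagonal $\delta$, the error is $O(\sqrt{h+\delta\log(e/\delta)})$ whatever the degree is, and a single Latt\`es map over $\bQ$ attains this order for all $h,\delta\le 1$. In particular, the logarithm in the theorems of Favre--Rivera-Letelier and Okuyama cannot be removed. We then go below this order for algebraic numbers of very small Weil height, and for the roots of $f^n=a$, where $f$ is a rational function of degree $>1$ in characteristic $0$ and $a$ is any non-constant rational function.
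\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a product formula field, with places $v\in M_k$ and weights $N_v\in\bN$. An {\itshape effective $k$-divisor} $\cZ$ on $\bP^1(\overline{k})$, called a $k$-algebraic zeros divisor in \cite{Oku}, is the divisor of zeros of a non-constant binary form over $k$. Its {\itshape normalized diagonal} is
\begin{gather*}
 \delta(\cZ):=\sum_w\Bigl(\frac{\ord_w\cZ}{\deg\cZ}\Bigr)^2\in\Bigl[\frac1{\deg\cZ},1\Bigr],
\end{gather*}
which equals $1/\deg\cZ$ exactly when $\cZ$ is reduced. For each $v$, we view $\cZ$ as an atomic measure on the Berkovich projective line $\sP^1(\bC_v)$.

Our first aim is to find the best bound for the equidistribution error of $\cZ$ in terms of its height and of $\delta(\cZ)$. Our second aim is to do better for two classes of divisors that have more structure.

\subsection{The known estimate}
Let $g=\{g_v\}$ be a placewise H\"older continuous adelic normalized weight, with measures $\mu^g_v$ and height $h_g$ (see Section \ref{sec:background}). Okuyama \cite[Theorem 1]{Oku} proved that for each $v$ there is $C>0$ such that
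\begin{multline}\label{eq:old}
 \Bigl|\int\phi\,\rd\Bigl(\frac{\cZ}{\deg\cZ}-\mu^g_v\Bigr)\Bigr|\\
 \le C\max\{\Lip(\phi)_v,\langle\phi,\phi\rangle_v^{1/2}\}
 \sqrt{\max\{h_g(\cZ),\,\delta(\cZ)\log\deg\cZ\}}
\end{multline}
for $C^1$ test functions $\phi$, provided that the support of $\cZ$ is separable over $k$. For reduced divisors over a number field, this is due to Favre--Rivera-Letelier \cite[Th\'eor\`eme 7]{FR06}. Gauthier--Vigny \cite[Theorem 2]{GV} obtained the same rate for Galois stable sets of preperiodic points of any complex rational function. Volume considerations alone would allow the logarithm to be dropped.

\begin{question}
What is the true order of the error in \eqref{eq:old}? Is a logarithm necessary?
\end{question}

\subsection{The optimal order}
The first two theorems answer this Question.

\begin{mainth}\label{th:upper}
Let $k$ be a product formula field and $g$ a placewise H\"older continuous adelic normalized weight. There is $C>0$ such that for every $v\in M_k$, every effective $k$-divisor $\cZ$ on $\bP^1(\overline{k})$, and every $\phi\in C^1(\sP^1(\bC_v))$, writing $\delta=\delta(\cZ)$,
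\begin{gather*}
 \Bigl|\int\phi\,\rd\Bigl(\frac{\cZ}{\deg\cZ}-\mu^g_v\Bigr)\Bigr|
 \le\langle\phi,\phi\rangle_v^{1/2}\sqrt{\frac{2h_g(\cZ)}{N_v}+C\delta\log\frac e\delta}
 +\delta\Lip(\phi)_v.
\end{gather*}
\end{mainth}

Here separability is not assumed, $C$ is independent of $v$, and the degree does not appear. Unlike \eqref{eq:old}, this bound tends to $0$ along {\itshape every} sequence having small diagonals and small heights. Its proof is a short modification of that in \cite{Oku}. The main work is to show that no further improvement is possible.

Let $W$ be the Kantorovich--Wasserstein distance between probability measures on $\bP^1(\bC)$, that is, the supremum of $|\int\phi\,\rd(\nu-\nu')|$ over the functions $\phi$ that are $1$-Lipschitz in the chordal metric.

\begin{mainth}\label{th:sharp}
Let $k=\bQ$.

$(i)$ Let $g$ be the adelic dynamical Green function of the Latt\`es map
\begin{gather}\label{eq:lattes}
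 f(z)=z\Bigl(\frac{z^4+6z^2-3}{3z^4-6z^2-1}\Bigr)^2.
\end{gather}
Then, uniformly in $h\in[0,1]$ and $\delta\in(0,1]$,
\begin{gather*}
 \sup\Bigl\{W\Bigl(\frac{\cZ}{\deg\cZ},\mu^g_\infty\Bigr):h_g(\cZ)\le h,\ \delta(\cZ)\le\delta\Bigr\}
 \asymp\sqrt{h+\delta\log\frac e\delta}.
\end{gather*}
The same holds if only reduced divisors are allowed.

$(ii)$ For every positive sequence $\varepsilon(N)\to0$, there are a placewise H\"older continuous adelic normalized weight $g$ and Galois conjugacy classes $\cZ_j$ of degrees $N_j\to\infty$ such that
\begin{gather*}
 h_g(\cZ_j)=0\quad\text{and}\quad
 W\Bigl(\frac{\cZ_j}{N_j},\mu^g_\infty\Bigr)\ge\varepsilon(N_j)\sqrt{\frac{\log N_j}{N_j}}.
\end{gather*}
\end{mainth}

The case $h=0$ of (i) shows that the rate $\sqrt{(\log N)/N}$ in \cite[Th\'eor\`eme 7]{FR06} and \cite[Theorem 2]{GV} is attained by Galois stable sets of $N$ preperiodic points. By (ii), no smaller rate is valid for all weights, even for single conjugacy classes.

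\subsection{A refinement for the Weil height}
Let $\alpha$ be an algebraic number of degree $N\ge2$ and absolute logarithmic Weil height $h(\alpha)$. Let $\nu_\alpha$ be the uniform probability measure on its conjugates and $\lambda$ that on the unit circle. The quantitative form of Bilu's theorem \cite{Bilu} given by \eqref{eq:old} is
\begin{gather*}
 W(\nu_\alpha,\lambda)\le C\sqrt{h(\alpha)+(\log N)/N};
\end{gather*}
see also Petsche \cite{Petsche}, Pritsker \cite{Pritsker}, and Baker--Masser \cite{BM}. In contrast with Theorem \ref{th:sharp}(ii), the second term is not optimal for this particular height.

\begin{mainth}\label{th:weil}
For every $\epsilon\in(0,1)$, there is $C>0$ such that every algebraic number $\alpha$ of degree $N\ge16$ with $h(\alpha)\le(\log N)^{1-\epsilon}/N$ satisfies
\begin{gather*}
 W(\nu_\alpha,\lambda)\le C\sqrt{\frac{\log N}{N}\cdot\frac{\log\log\log N}{\log\log N}}.
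\end{gather*}
\end{mainth}

We do not know whether the logarithm can be removed altogether here.

\subsection{A refinement in adelic dynamics}
For $f,a\in k(z)$, let $[f^n=a]$ be the divisor of the roots of $f^n=a$, and let $\mu_{f,v}$ be the equilibrium measure of $f$ at $v$. In \cite[Theorem 3]{Oku}, the equidistribution error of $[f^n=a]$ is bounded by $O(\sqrt{n\delta([f^n=a])})$, and the diagonal is estimated there only for $a=\Id$. We estimate it for every moving target, and we remove the square root for smoother test functions. At a finite place, a {\itshape model function} means a continuous function whose Laplacian is supported on finitely many points of type II.

\begin{mainth}\label{th:dynamics}
Let $k$ be a product formula field of characteristic $0$, and let $f,a\in k(z)$ satisfy $d:=\deg f>1$ and $\deg a>0$. Set
\begin{gather*}
 R_{n,v}(\phi):=\int\phi\,\rd\Bigl(\frac{[f^n=a]}{d^n+\deg a}-\mu_{f,v}\Bigr).
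\end{gather*}
The following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $\delta([f^n=a])=O(d^{-n})$. Hence $R_{n,v}(\phi)=O(\sqrt{nd^{-n}})$ for every $v\in M_k$ and every $\phi\in C^1(\sP^1(\bC_v))$.
\item[(ii)] If $v$ is infinite, then $R_{n,v}(\phi)=O(nd^{-n}\|\phi\|_{C^2})$.
\item[(iii)] If $v$ is finite and $\phi$ is a model function, then $R_{n,v}(\phi)=O(d^{-n}\log n)$. If the residual characteristic is $0$, then $R_{n,v}(\phi)=O(d^{-n})$.
\end{enumerate}
\end{mainth}

The local proximity bounds in \cite[Theorems 5 and 6]{Oku} are at best $O(\sqrt{nd^n})$. They improve as follows.

\begin{mainth}\label{th:proximity}
For $k,f,a$ as in Theorem $\ref{th:dynamics}$ and every chordal disk $D\subset\bP^1(\bC_v)$ of positive radius, as $n\to\infty$,
\begin{gather*}
 \log\sup_D[f^n,a]_v=
 \begin{cases}
 O(n)&\text{if $v$ is infinite},\\
 O(\log n)&\text{if $v$ has residual characteristic $p>0$},\\
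 O(1)&\text{if $v$ has residual characteristic $0$}.
 \end{cases}
\end{gather*}
\end{mainth}

Theorem \ref{th:dynamics}(ii) and the first case of Theorem \ref{th:proximity} are proved for arbitrary $f,a\in\bC(z)$. We do not claim that the factor $n$ is optimal for algebraic coefficients. For $a=\Id$, both are due to Okuyama \cite{OkuVolume}, and in that case the necessity of the Brjuno condition \cite{Geyer,Brjuno} even gives $o(n)$ in Theorem \ref{th:proximity}. Our proof extends an energy estimate of Geyer \cite[\S4]{Geyer} from the identity to arbitrary targets. At finite places we rely on Rivera-Letelier \cite{RL}, whose iterative logarithm already settles the case $a=\Id$.

\subsection{Organization of this article}
Section \ref{sec:background} fixes the notation. Theorems \ref{th:upper}, \ref{th:sharp}, and \ref{th:weil} are proved in Sections \ref{sec:upper}, \ref{sec:sharp}, and \ref{sec:weil}. Sections \ref{sec:complex} and \ref{sec:finite} contain the proximity estimates at infinite and finite places, from which Theorems \ref{th:dynamics} and \ref{th:proximity} are deduced in Section \ref{sec:final}. The letters $c,C$ denote positive constants that may change from line to line.

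\section{Background from potential theory and arithmetic}\label{sec:background}

We use the conventions of \cite[\S\S2--4]{Oku}; see also \cite{BR,FR06}. On $\sP^1(\bC_v)$, the kernel $[\cdot,\cdot]_{\can,v}$ and the small model metric $\sd_v$ both extend the chordal metric $[\cdot,\cdot]_v\le1$. Lipschitz and H\"older conditions refer to $\sd_v$, and $\langle\phi,\phi\rangle_v$ is the Dirichlet integral. The measure $\Omega_{\can,v}$ is the Dirac mass at the Gauss point for finite $v$, and the spherical probability measure $\omega$ for infinite $v$. The Laplacian satisfies $\Delta\log[\cdot,\cS]_{\can,v}=\delta_\cS-\Omega_{\can,v}$. We write $\nabla^2$ for the Euclidean Laplacian.

A {\itshape normalized weight} at $v$ is a continuous function $g_v$ such that $\mu_v^g:=\Delta g_v+\Omega_{\can,v}$ is a probability measure and the kernel
\begin{gather*}
 \Phi_v(\cS,\cS'):=\log[\cS,\cS']_{\can,v}-g_v(\cS)-g_v(\cS')
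\end{gather*}
has integral $0$ against $\mu^g_v\times\mu^g_v$. It is determined by $\mu^g_v$, and a uniform limit of normalized weights is a normalized weight. A family $g=\{g_v\}$ is {\itshape adelic} if $g_v\equiv0$ outside a finite set $E_g$ of places.

Set $\tilde g_v(w):=g_v(w)-\log[w,\infty]_v$ for $w\ne\infty$, and $\tilde g_v(\infty):=g_v(\infty)$. For an effective $k$-divisor $\cZ$, put $p_w:=\ord_w\cZ/\deg\cZ$ and
\begin{gather*}
 h_g(\cZ):=\sum_vN_v\sum_wp_w\tilde g_v(w),\qquad
 I_v:=\sum_{w\ne w'}p_wp_{w'}\Phi_v(w,w')-2\sum_wp_w^2\tilde g_v(w).
\end{gather*}
This $h_g$ is the height of \cite{Oku}, by the product formula for the leading coefficient of a polynomial defining $\cZ$.

\begin{fact}[{\cite{FR06}, \cite[\S4.2 and Lemma 6.1]{Oku}}]\label{th:reg}
Suppose that $g_v$ is $1/\kappa$-H\"older continuous with constant $A$. For $\epsilon\in(0,1]$, let $\cE_v$ be the energy of the difference between the $\epsilon$-regularization of $\cZ/\deg\cZ$ and $\mu^g_v$. Then, for an absolute constant $C_0$ and every $\phi\in C^1(\sP^1(\bC_v))$,
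\begin{gather}
 0\le\cE_v\le-I_v+\delta(\cZ)(C_0-\log\epsilon)+2\epsilon+2A\epsilon^{1/\kappa},\label{eq:energy}\\
 \Bigl|\int\phi\,\rd\Bigl(\frac{\cZ}{\deg\cZ}-\mu^g_v\Bigr)\Bigr|
 \le\langle\phi,\phi\rangle_v^{1/2}\cE_v^{1/2}+\epsilon\Lip(\phi)_v.\label{eq:CS}
\end{gather}
These local statements do not require separability.
\end{fact}

Let $P\in k(z)$ be non-constant, let $\tilde P$ be a homogeneous lift, and set $T_{P,v}:=\log\|\tilde P\|_v-(\deg P)\log\|\cdot\|_v$. Both $P$ and $T_{P,v}$ are Lipschitz on $\sP^1(\bC_v)$. By Poisson's formula for the resultant, the normalized weight of $P^*\mu^g_v/\deg P$ is
\begin{gather}\label{eq:pullback}
 (P^*g)_v:=\frac{g_v\circ P+T_{P,v}}{\deg P}-\frac{\log|\Res\tilde P|_v}{2(\deg P)^2},
\end{gather}
and the product formula gives $h_{P^*g}(\cZ)=h_g(P_*\cZ)/\deg P$. If $\deg f>1$, the adelic dynamical Green function $\hat g_f=\{g_{f,v}\}$ is placewise H\"older continuous, satisfies $f^*\hat g_f=\hat g_f$, and vanishes at the places of good reduction. Its height is the Call--Silverman height of $f$.

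\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

The product
\begin{gather*}
 D^*:=\prod_{w\ne w',\ w,w'\ne\infty}(w-w')^{(\ord_w\cZ)(\ord_{w'}\cZ)}
\end{gather*}
is fixed by every $k$-automorphism of $\overline k$. Hence a power of $D^*$ lies in $k^*$, and $D^*$ obeys the product formula. Expanding $\Phi_u$ at each place $u$, we get
\begin{gather*}
 I_u=\frac{\log|D^*|_u}{(\deg\cZ)^2}-2\sum_wp_w\tilde g_u(w),
 \quad\text{so that}\quad\sum_uN_uI_u=-2h_g(\cZ).
\end{gather*}
For $u\notin E_g$ we have $\Phi_u\le0\le\tilde g_u$, and so $I_u\le0$.

Choose $\kappa\ge1$ and $A$ that work for all the $g_u$, and take $\epsilon=\delta^\kappa$ in Fact \ref{th:reg}. Then $0\le\cE_u\le-I_u+C\delta\log(e/\delta)$ with $C$ independent of $u$. Summing over $u\in E_g\cup\{v\}$ gives
\begin{gather*}
 N_v\cE_v\le2h_g(\cZ)+\Bigl(N_v+\sum_{u\in E_g}N_u\Bigr)C\delta\log\frac e\delta.
\end{gather*}
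Divide by $N_v\ge1$ and apply \eqref{eq:CS}.\qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

Let $E$ be the elliptic curve $y^2=x^3-x$. We identify $E(\bC)$ with $\bT=\bC/\bZ[i]$ and denote its Haar probability measure by $\rd z$. The map \eqref{eq:lattes} satisfies $f(x(z))=x(3z)$ and has good reduction at every odd prime. Moreover $\mu_{f,\infty}=x_*\rd z$, and $h_{\hat g_f}\circ x$ is a multiple of the N\'eron--Tate height.

\subsection{Two lemmas on the torus}
For a signed measure $\sigma$ of mass $0$ on $\bT$, let $\|\sigma\|_*$ be the supremum of $\int\psi\,\rd\sigma$ over the $1$-Lipschitz functions $\psi$. For a probability measure $\nu$ on $\bT$ invariant under $z\mapsto-z$, set $\nu^{(m)}:=x_*([m]^*\nu)/m^2$.

\begin{lemma}\label{th:transfer}
If $9\mid m$, then $W(\nu^{(m)},\nu'^{(m)})\ge(c/m)\|\nu-\nu'\|_*$ for any two such measures, where $c$ is absolute.
\end{lemma}

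\begin{proof}
Let $\chi$ be the product of two tent functions that is supported in the square $[1/9,1/3]^2$ and satisfies $\sum_{t\in E[9]}\chi(\cdot+t)\equiv1$. The map $x$ is bi-Lipschitz near this square. So, if $\psi$ is $1$-Lipschitz and $\psi(0)=0$, the formula
\begin{gather*}
 \phi(x(z)):=\chi(z)\psi(mz)+\chi(-z)\psi(-mz)
\end{gather*}
defines a $Cm$-Lipschitz function on $\bP^1(\bC)$. Since $[m]^*\nu$ is symmetric and $E[9]$-invariant, $\int\phi\,\rd\nu^{(m)}=\frac2{81}\int\psi\,\rd\nu$. The same holds for $\nu'$.
\end{proof}

If $Y\subset E(\overline\bQ)\setminus E[2]$ is finite, symmetric, and Galois stable, and $\nu_Y$ is the uniform probability measure on $Y$, then $\nu_Y^{(m)}=\cZ/\deg\cZ$ for the reduced $\bQ$-divisor $\cZ=x([m]^{-1}Y)$ of degree $m^2\#Y/2$.

The next lemma is the Lipschitz truncation argument used by Ambrosio--Stra--Trevisan \cite{AST} for the lower bound in the Ajtai--Koml\'os--Tusn\'ady matching theorem \cite{AKT}.

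\begin{lemma}\label{th:truncation}
If $u$ is a smooth real function on $\bT$ and $\|\nabla u\|_4\le A\|\nabla u\|_2$, then $\|\nabla^2u\,\rd z\|_*\ge cA^{-2}\|\nabla u\|_2$.
\end{lemma}

\begin{proof}
Assume that $\|\nabla u\|_2=1$. Let $O$ be the set where the maximal function of $|\nabla u|$ exceeds $t$, so that $|O|\le C(A/t)^4$. The restriction of $u$ to $\bT\setminus O$ is $Ct$-Lipschitz. Extend it to a $Ct$-Lipschitz function $\psi$ on $\bT$. Then
\begin{gather*}
 \|\nabla(u-\psi)\|_2\le A|O|^{1/4}+Ct|O|^{1/2}\le CA^2/t.
\end{gather*}
For $t=2CA^2$, we obtain $-\int\psi\nabla^2u=\int\nabla\psi\cdot\nabla u\ge1/2$.
\end{proof}

\subsection{Proof of (i)}
The upper bound follows from Theorem \ref{th:upper}, because $\langle\phi,\phi\rangle_\infty^{1/2}\le C\Lip(\phi)_\infty$ and Lipschitz functions can be smoothed. For the lower bound, we may treat the two terms separately.

{\itshape The term $h$.} Let $q>1$ be odd, and let $Y$ be the preimage under $x$ of the set of $q$-th roots of unity other than $1$. The distance to $x^{-1}(\{|z|=1\})$ is $1$-Lipschitz and vanishes on $Y$, so $\|\nu_Y-\rd z\|_*\ge c$. The Call--Silverman height is bounded on the roots of unity. Hence, if $9\mid m$, the divisor $\cZ=x([m]^{-1}Y)$ satisfies $h_g(\cZ)\le C/m^2$ and $W(\cZ/\deg\cZ,\mu^g_\infty)\ge c/m$. For $h>0$, take $m=9\lceil\sqrt{C/h}\rceil$, and take $q$ so large that $\delta(\cZ)\le\delta$.

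{\itshape The term $\delta\log(e/\delta)$.} Let $Q$ be large. Factor each prime $p\equiv1\pmod4$ in $(Q,2Q]$ as $\beta\bar\beta$ in $\bZ[i]$, and let $\cB$ be the set of all these $\beta$ and $\bar\beta$. They are pairwise non-associate primes, and $\#\cB\asymp Q/\log Q$.

The characters of $\bT$ are $e_\xi(z)=\exp(2\pi i\operatorname{Re}(\xi z))$, $\xi\in\bZ[i]$. For $\beta\in\cB$, the measure
\begin{gather*}
 \sigma_\beta:=\sum_{z\in E[\beta]}\delta_z-|\beta|^2\rd z
\end{gather*}
has Fourier coefficient $|\beta|^2$ at the non-zero multiples of $\beta$, and $0$ elsewhere. Let $K$ be the product of two Fej\'er kernels of order $\lceil Q^{3/4}\rceil$. It is a probability density, $\hat K(\xi)\ge1/4$ for $|\xi|\le Q^{3/4}/2$, and $\hat K(\xi)=0$ for $|\xi|\ge2Q^{3/4}$. Then $K*\sigma_\beta=-\nabla^2u_\beta\,\rd z$, where
\begin{gather*}
 u_\beta:=\sum_{0<|m|<2Q^{1/4}}\frac{\hat K(\beta m)}{4\pi^2|m|^2}e_{\beta m}\qquad(m\in\bZ[i]).
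\end{gather*}
From this series,
\begin{gather*}
 \|\nabla u_\beta\|_2^2\asymp Q\log Q\quad\text{and}\quad\|\nabla u_\beta\|_\infty\le CQ^{3/4}.
\end{gather*}
The frequencies of both $\nabla u_\beta$ and $|\nabla u_\beta|^2$ have the form $\beta m$ with $|m|<4Q^{1/4}<Q^{1/2}$. No such non-zero frequency is divisible by another $\beta'\in\cB$. So for $\beta\ne\beta'$,
\begin{gather*}
 \int\nabla u_\beta\cdot\nabla u_{\beta'}=0,\qquad
 \int|\nabla u_\beta|^2|\nabla u_{\beta'}|^2=\|\nabla u_\beta\|_2^2\|\nabla u_{\beta'}\|_2^2.
\end{gather*}

Choose independent random signs $\epsilon_\beta=\epsilon_{\bar\beta}$, one for each $p$, and set $u:=\sum_\beta\epsilon_\beta u_\beta$. For all signs, $\|\nabla u\|_2\asymp Q$. The expectation of $\|\nabla u\|_4^4$ is at most
\begin{gather*}
 12\int\Bigl(\sum_\beta|\nabla u_\beta|^2\Bigr)^2\le C(Q^4+Q^{3/2}Q^2)\le CQ^4.
\end{gather*}
So for some choice of signs, Lemma \ref{th:truncation} yields
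\begin{gather*}
 \Bigl\|\sum_\beta\epsilon_\beta\sigma_\beta\Bigr\|_*\ge\Bigl\|K*\sum_\beta\epsilon_\beta\sigma_\beta\Bigr\|_*\ge cQ.
\end{gather*}
Therefore $\|\sum_{\beta\in\cB'}\sigma_\beta\|_*\ge cQ/2$, where $\cB'$ is one of the two sets $\{\beta:\epsilon_\beta=\pm1\}$.

The disjoint union $Y:=\bigcup_{\beta\in\cB'}(E[\beta]\setminus\{0\})$ is Galois stable over $\bQ$, because $\cB'$ is closed under conjugation. Removing the origin changes the last norm by $O(\#\cB)=o(Q)$. By Lemma \ref{th:transfer}, the reduced divisor $\cZ=x([9]^{-1}Y)$, which has height $0$, and its degree $N$ satisfy
\begin{gather*}
 N\le CQ^2/\log Q\quad\text{and}\quad N\cdot W(\cZ/N,\mu^g_\infty)\ge cQ.
\end{gather*}
The upper bound already proved forces $N\log(eN)\ge cQ^2$. Thus $N\asymp Q^2/\log Q$ and $W(\cZ/N,\mu^g_\infty)\ge c\sqrt{(\log N)/N}$. For small $\delta$, choose $Q$ so that $1/\delta\le N\le C/\delta$. The remaining values of $\delta$ follow by monotonicity.\qed

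\subsection{Proof of (ii)}
Write $\hat g=\hat g_f$, and set
\begin{gather*}
 P_n(z):=z^n(z^n-3\cdot2^n),\qquad u_n:=P_n^*\hat g-\hat g.
\end{gather*}
The polynomial $P_n$ has good reduction at every prime. So $u_{n,v}\equiv0$ for $v\ne2,\infty$, while at $v=2$ the map $P_n$ is $2n$-Lipschitz and $T_{P_n,2}\equiv0$. At $v=\infty$, since $|P_n(z)|\ge|z|^{2n}/4$ for $|z|\ge8$, we have $|T_{P_n,\infty}|\le Cn$, and both $P_n$ and $T_{P_n,\infty}$ are $C^n$-Lipschitz. Hence at both places $|u_{n,v}|\le C$, and $u_{n,v}$ is H\"older continuous with a fixed exponent $\gamma$ and constant $C^n$.

For a rapidly increasing sequence $(n_j)$, to be chosen inductively, set
\begin{gather*}
 G_0:=\Id,\qquad G_j:=P_{n_j}\circ f^{n_j}\circ G_{j-1},\qquad g^{j}:=G_j^*\hat g.
\end{gather*}
Fix $j$, and write $n=n_j$ and $G=G_{j-1}$. By $f^*\hat g=\hat g$ and \eqref{eq:pullback},
\begin{gather*}
 g^j-g^{j-1}=\frac{u_n\circ f^n\circ G}{9^n\deg G}.
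\end{gather*}
This difference has supremum norm at most $C9^{-n}$ and $\gamma$-H\"older constant at most $C(G)C^n$. By interpolation, for some $\gamma'>0$ independent of $j$, its $\gamma'$-H\"older norm is at most $C(G)3^{-n}$. We take $n$ so large that this is below $2^{-j}$. Then $g:=\lim g^j$ is a placewise H\"older continuous adelic normalized weight.

Each of $f$ and the $P_m$ can be written as $A/B$, where $A,B\in\bZ[z]$, $A$ is monic of degree $D>\deg B$, $A(0)=0$, and $(A,B)\equiv(z^D,1)\pmod3$. This form is preserved by composition. Write $f^n\circ G=A/B$ in this way, and let $\cZ_j$ be the divisor of zeros of $A^n-3\cdot2^nB^n$. By Eisenstein's criterion at $3$, it is a single conjugacy class, of degree $N_j=n9^n\deg G$. For every $i\ge j$, the map $G_i$ sends $\cZ_j$ to the fixed point $0$ of $f$. Thus $h_{g^i}(\cZ_j)=0$, and so $h_g(\cZ_j)=0$.

Let $\nu$ be the uniform probability measure on the roots of $z^n=3\cdot2^n$, and let $\nu':=P_n^*\mu_{f,\infty}/(2n)$. The measure $\nu$ is carried by $\{|z|\ge2\}$. By Rouch\'e's theorem, $P_n$ takes every value of modulus $\le2^n$ exactly $n$ times in the unit disk, so $\nu'(\{|z|<1\})\ge1/4$ for large $n$. Hence $\|x^*\nu-x^*\nu'\|_*\ge c$.

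The map $G$ pushes $\cZ_j/N_j$ and $\mu^{g^j}_\infty$ forward to $(x^*\nu/2)^{(3^n)}$ and $(x^*\nu'/2)^{(3^n)}$, respectively. So for large $n$, Lemma \ref{th:transfer} gives
\begin{gather*}
 W\Bigl(\frac{\cZ_j}{N_j},\mu^{g^j}_\infty\Bigr)\ge\frac{c\,3^{-n}}{\Lip(G)}\ge c(G)\sqrt{\frac{\log N_j}{N_j}}.
\end{gather*}
Take $n_j$ so large that $c(G)\ge2\varepsilon(N_j)$. Uniform convergence of weights implies convergence of their measures in $W$. We can therefore take the later $n_i$ so large that $W(\mu^g_\infty,\mu^{g^j}_\infty)$ is at most half of the last lower bound.\qed

\section{Proof of Theorem \ref{th:weil}}\label{sec:weil}

We amplify the energy inequality by twisting the conjugates of $\alpha$ by roots of unity, with weights borrowed from Selberg's sieve. We may assume that $N$ is large. Let $Z$ be the set of conjugates of $\alpha$, and write $h=h(\alpha)$. For $z\in\bC^*$, set $\tilde z:=z$ if $|z|\le1$ and $\tilde z:=1/\bar z$ otherwise. Put
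\begin{gather*}
 \varrho:=e^{-1/N},\qquad t_j:=\frac1N\sum_{z\in Z}\tilde z^{\,j},\qquad b_j:=\frac{\varrho^j|t_j|^2}{j}\qquad(j\ge1).
\end{gather*}

Move each $z\in Z$ to $\sqrt\varrho\,\tilde z$, and then sweep it onto the unit circle with the Poisson kernel. Sweeping a point at distance $y$ from the circle costs $O(y\log(e/y))$, and the mean of $|\log|z||$ over $Z$ is at most $2h$. By concavity, the total transportation cost is $O((\log N)^2/N)$. The resulting measure has moments $\varrho^{j/2}t_j$. By Parseval's identity,
\begin{gather}\label{eq:parseval}
 W(\nu_\alpha,\lambda)\le C\Bigl(\sum_j\frac{b_j}j\Bigr)^{1/2}+C\frac{(\log N)^2}N.
\end{gather}

Let $\varphi$ be Euler's function and $c_n(j)=\sum_\zeta\zeta^j$ the Ramanujan sum, where $\zeta$ runs over the primitive $n$-th roots of unity. Let $\kappa_n$ be the number of these $\zeta$ with $\zeta\alpha\in Z$.

\begin{lemma}\label{th:twist}
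For every $n\in\bN$,
\begin{gather*}
 \sum_jb_jc_n(j)\le\varphi(n)\Bigl(2h+\frac1N\Bigr)+\kappa_n\frac{\log2N}N.
\end{gather*}
\end{lemma}

\begin{proof}
The left side equals $-N^{-2}\sum\log|1-\varrho\zeta\tilde z\overline{\tilde w}|$, summed over all $\zeta$ and all $z,w\in Z$. Each of the $\kappa_nN$ triples with $\zeta z=w$ contributes at most $N^{-2}\log2N$. For the other triples we use
\begin{gather*}
 |1-\varrho\zeta\tilde z\overline{\tilde w}|\ge\sqrt\varrho\,|1-\zeta\tilde z\overline{\tilde w}|
 \ge\frac{\sqrt\varrho\,|\zeta z-w|}{\max\{1,|z|\}\max\{1,|w|\}}.
\end{gather*}
The product $\Pi$ of the non-zero differences $\zeta z-w$ is rational. So
\begin{gather*}
 -\log|\Pi|=\sum_p\log|\Pi|_p\le2\varphi(n)N\sum_p\sum_{z\in Z}\log^+|z|_p.
\end{gather*}
Adding the archimedean terms $\log^+|z|+\log^+|w|$ gives at most $2\varphi(n)N^2h$, and the lemma follows.
\end{proof}

In particular, the case $n=1$ gives
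\begin{gather}\label{eq:total}
 \sum_jb_j\le C(\log N)/N.
\end{gather}

\subsection{Removal of the coincidences}
If $\alpha$ is a root of unity of order $n$, then $|t_j|=|c_n(j)|/N\le\gcd(n,j)/N$. So $\sum b_j/j\le2N^{-2}\sum_{l\mid n}1=O(N^{-3/2})$, and we are done. Suppose that $\alpha$ is not a root of unity.

The roots of unity $\zeta$ such that $\zeta\alpha$ is conjugate to $\alpha$ over $\bQ^{\ab}$ form a finite group, say of order $m$. The set $Z$ is invariant under this group, so $b_j=0$ unless $m\mid j$. If $m\ge\log N$, we are done by \eqref{eq:parseval} and \eqref{eq:total}. Suppose that $m<\log N$.

By the theorem of Amoroso--Zannier \cite{AZ}, $h\ge cD^{-1}(\log2D)^{-13}$, where $D=[\bQ^{\ab}(\alpha):\bQ^{\ab}]$. For every $q\in\bN$ we have $[\bQ^{\ab}(\alpha):\bQ^{\ab}(\alpha^q)]\le m$, and therefore
\begin{gather}\label{eq:AZ}
 [\bQ(\alpha^q):\bQ]\ge D/m\ge cN(\log N)^{-15}.
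\end{gather}

Set $R:=(\log N)^{\epsilon/2}$. Start with $q=1$. As long as some $n\in(1,R^2]$ prime to $q$ has $\kappa_n>0$, replace $q$ by $qn$. At such a step, $\alpha^q$ has a different conjugate with the same $n$-th power, so the degree of $\alpha^q$ is at least halved. By \eqref{eq:AZ}, the process stops after $O(\log\log N)$ steps. The final $q$ satisfies $\log q=O((\log\log N)^2)$, whence
\begin{gather*}
 q/\varphi(q)\le C\log\log\log N,
\end{gather*}
and $\kappa_n=0$ for every $n\in(1,R^2]$ prime to $q$.

\subsection{Amplification}
Fix $J\ge2$ and set $q':=q\prod_{p\le J}p$. The sum of $1/\varphi(r)$ over the square-free $r\le R$ prime to $q'$ is at least $(\varphi(q')/q')\log R$, a standard sieve inequality. Split these $r$ according to the sign of the M\"obius function. By Mertens' estimate, one of the two classes, say $\mathcal R$, satisfies
\begin{gather*}
 L:=\sum_{r\in\mathcal R}\frac1{\varphi(r)}\ge\frac{c\log\log N}{\log J\cdot\log\log\log N}.
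\end{gather*}

Set $A(j):=\sum_{r\in\mathcal R}c_r(j)/\varphi(r)$. For $j\le J$, every $r\in\mathcal R$ is prime to $j$, so $A(j)^2=L^2$. The function $A$ is the Fourier transform of a positive Galois invariant measure of mass $\le R$ on the roots of unity. Taking the convolution square of this measure, we get $A^2=\sum_n\gamma_nc_n$, where $n\le R^2$ is prime to $q$, and
\begin{gather*}
 \gamma_n\ge0,\qquad\gamma_1=L,\qquad\sum_n\gamma_n\varphi(n)\le R^2.
\end{gather*}
Lemma \ref{th:twist} and the hypothesis on $h$ now give
\begin{gather*}
 L^2\sum_{j\le J}b_j\le\sum_jb_jA(j)^2\le R^2\Bigl(2h+\frac1N\Bigr)+L\frac{\log2N}N\le C(1+L)\frac{\log N}N.
\end{gather*}
Using \eqref{eq:total} instead when $L<1$, we obtain in all cases
\begin{gather*}
 \sum_{j\le J}b_j\le\frac{C\log N}{LN}\le C\log J\cdot\frac{\log N}N\cdot\frac{\log\log\log N}{\log\log N}.
\end{gather*}
Since $\sum_jb_j/j\le\sum_{i\ge1}2^{1-i}\sum_{j\le2^i}b_j$, the theorem follows from \eqref{eq:parseval}.\qed

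\section{Proximity between complex rational functions}\label{sec:complex}

No iteration is involved in this section.

\begin{proposition}\label{th:complex}
Let $a\in\bC(z)$ be non-constant and let $b>0$. There is $C>0$ with the following property. If $G\in\bC(z)$ has degree $D>1$, has $s$ critical values, and satisfies $\omega(\{[G,a]\ge b\})\ge b$, then
\begin{gather*}
 \int_{\bP^1}\log\frac1{[G,a]}\,\omega\le C(s+\log D),\qquad
 \sum_x(\ord_x[G=a])^2\le C(D+s^2).
\end{gather*}
\end{proposition}

We bound the Dirichlet energy of a truncated logarithm of the distance between the jets of $G$ and $a$. For $a=\Id$ and jets of order two, such a bound is due to Geyer \cite[Proposition 4.1]{Geyer}, as is the use of the measure $\sigma$ in Lemma \ref{th:levels}. For general $a$, we use jets of higher order together with Lemma \ref{th:annulus}. Unless stated otherwise, the constants depend only on $a$ and $b$.

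\subsection{Branches of $G^{-1}\circ a$}
Let $S\subset\bC$ consist of $0$, the zeros and poles of $a'$, and the finite points that $a$ maps to $G(\infty)$ or to a critical value of $G$. Then $\#S\le Cs$. Set
\begin{gather*}
 X:=\bC\setminus S,\qquad\rho(x):=\dist(x,S)\le|x|,\qquad F:=\frac{G-a}{a'},
\end{gather*}
and let $B(x,r)$ denote the open Euclidean disk.

By partial fractions, $|a''/a'|\le C/\rho$. So $|a'|\asymp|a'(x)|$ on $B(x,\rho(x)/2)$. Also, there is $c_0\in(0,1/2)$ such that $|a'/a'(x)-1|\le1/2$ on $B_x:=B(x,c_0\rho(x))$, so that $a$ is injective on $B_x$.

A {\itshape branch} is a germ $\chi$ at a point of $X$ satisfying $G\circ\chi=a$. By the choice of $S$, it continues with finite values along every path in $X$. It is injective on each $B_x$, so Koebe's distortion theorem gives
\begin{gather}\label{eq:koebe}
 |\chi''/\chi'|\le C/\rho.
\end{gather}
For an integer $J\ge1$ and a small $\eta>0$, both fixed below, define
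\begin{gather*}
 H:=\max_{0\le j\le J}\rho^{j-1}|F^{(j)}|\quad\text{on }X,\qquad U:=\{H<\eta\}.
\end{gather*}

\begin{lemma}\label{th:local}
Let $\eta$ be small, let $x_0\in U$, and write $\rho=\rho(x_0)$. There are a point $y_0\in B(x_0,3\eta\rho)$ and a branch $\chi$ with $\chi(y_0)=x_0$ and $\chi'(y_0)=1+O(\eta)$. Moreover, $|F|\le C\rho$ on $B(x_0,c_0\rho/16)$, and $[G(x_0),a(x_0)]\le C\eta$. The constants do not depend on $J$ or $\eta$.
\end{lemma}

\begin{proof}
Since $|G(x_0)-a(x_0)|<\eta\rho|a'(x_0)|$, Rouch\'e's theorem gives $y_0\in B(x_0,3\eta\rho)$ with $a(y_0)=G(x_0)$. As $[y_0,x_0]\le3\eta$, the last assertion follows. At $x_0$,
\begin{gather*}
 G'/a'=1+F'+Fa''/a'=1+O(\eta),
\end{gather*}
which provides $\chi$. By Koebe's one-quarter theorem, every $x\in B(x_0,c_0\rho/16)$ equals $\chi(y)$ for some $y\in B_{x_0}$. Then
\begin{gather}\label{eq:Fchi}
 F(x)=\frac{a(y)-a(x)}{a'(x)},
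\end{gather}
and so $|F(x)|\le C\rho$.
\end{proof}

\begin{lemma}\label{th:annulus}
There are $\epsilon\in(0,1/20]$ and $J$ such that the following holds for all small $\eta$. Let $p\in S$ and $0\le r_0<r_1\le\infty$ satisfy $\{r_0<|x-p|<r_1\}\subset X$. Suppose that $x_0\in U$ and that $r:=|x_0-p|\in[r_0/\epsilon,\epsilon r_1]$. Then
\begin{gather*}
 |F(x)|\le C|x-p|\quad\text{for }r/2<|x-p|<2\epsilon r_1.
\end{gather*}
\end{lemma}

\begin{proof}
Translate $p$ to $0$. Then $|y|/2\le\rho(y)\le|y|$ for $2r_0<|y|<r_1/2$. Take $\chi$ from Lemma \ref{th:local}, and continue $\tilde\chi(\zeta):=\chi(x_0e^\zeta)/x_0$ to the strip $|\operatorname{Re}\zeta|<2$. We claim that, given $\gamma>0$, if $J$ is large and $\eta$ is small in terms of $a$ and $\gamma$ only, then
\begin{gather}\label{eq:close}
 |\tilde\chi(\zeta)-e^\zeta|+|\tilde\chi'(\zeta)-e^\zeta|<\gamma
 \quad\text{for }|\operatorname{Re}\zeta|\le1,\ |\operatorname{Im}\zeta|\le3\pi.
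\end{gather}

Consider any sequence of data with $J\to\infty$ and $\eta\to0$. By \eqref{eq:koebe}, $\tilde\chi''/\tilde\chi'$ is uniformly bounded on the strip. At points tending to $0$, we have $\tilde\chi=1$ and $\tilde\chi'\to1$. So the $\tilde\chi$ form a locally bounded family. By Lemma \ref{th:local}, the functions $F(x_0u)/x_0$ are uniformly bounded on a fixed disk about $u=1$. Each of their Taylor coefficients tends to $0$, so they tend to $0$ near $u=1$. By \eqref{eq:Fchi}, $|\chi(y)-y|\le C|F(\chi(y))|$ when $y/x_0$ is near $1$. Thus every limit of the $\tilde\chi$ equals $e^\zeta$ near $0$, and hence on the whole strip. This proves the claim.

Let $\chi_1$ be the continuation of $\chi$ once around the annulus. If $\gamma<c_0/4$, then by \eqref{eq:close} and Rouch\'e's theorem, $\chi_1(y_1)=x_0$ for some $y_1\in B_{x_0}$. Then $a(y_1)=a(y_0)$, so $y_1=y_0$ and $\chi_1=\chi$. Therefore $\chi$ is single-valued on $r_0<|y|<r_1$.

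By \eqref{eq:close}, $\chi'$ has winding number $0$ along $|y|=r$. So the Laurent series of $y\chi''/\chi'$ has no constant term. This function is bounded on $2r_0<|y|<r_1/2$ by \eqref{eq:koebe}, and Cauchy's estimates give
\begin{gather*}
 \Bigl|\frac{y\chi''(y)}{\chi'(y)}\Bigr|\le C\Bigl(\frac{r_0}{|y|}+\frac{|y|}{r_1}\Bigr)\quad\text{for }4r_0\le|y|\le r_1/4.
\end{gather*}
Integrate twice along rays, starting from $|y|=r$. We get first $|\chi'-1|\le C(\gamma+\epsilon)$ and then $|\chi(y)-y|\le C(\gamma+\epsilon)|y|$ for $r/4\le|y|\le4\epsilon r_1$. Fix $\gamma$ and $\epsilon$ so that $C(\gamma+\epsilon)\le1/10$. By Rouch\'e's theorem, every $x$ with $r/2<|x|<2\epsilon r_1$ equals $\chi(y)$ for some $y\in B(x,|x|/4)$. Now \eqref{eq:Fchi} gives $|F(x)|\le C|x|$.
\end{proof}

We fix $\epsilon$ and $J$ as in Lemma \ref{th:annulus}. We fix $\eta$ so small that both lemmas apply and that $[G,a]<b$ on $U$.

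\subsection{Energy estimates}

\begin{lemma}\label{th:top}
We have $\int_U|\nabla H|^2\le Cs$.
\end{lemma}

\begin{proof}
By Lemma \ref{th:local} and Cauchy's estimates, $|\nabla H|\le C/\rho$ almost everywhere on $U$. Set $M:=2+2/\epsilon$ and $\Sigma(x):=S\cap B(x,M\rho(x))$. Call $x\in X$ {\itshape thick} if $\diam\Sigma(x)\ge\rho(x)/M$, and {\itshape thin} otherwise.

Enumerate $S$ as $p_1,p_2,\ldots$, where each $p_j$ maximizes the distance $l_j$ to the earlier points, and set $l_1:=\infty$. For every $t>0$, each point of $S$ is at distance $<t$ from $\{p_j:l_j\ge t\}$. Let $x$ be thick. Apply this remark, with $t=\rho(x)/(2M)$, to two points realizing $\diam\Sigma(x)$. We obtain two distinct points $p_i,p_j$, with $i<j$, and they satisfy
\begin{gather*}
 \rho(x)/(2M)\le l_j\le|p_i-p_j|\le3M\rho(x),\qquad|x-p_j|\le2M\rho(x).
\end{gather*}
So the thick points are covered by the sets $\{|x-p_j|\le4M^2l_j,\ \rho(x)\ge l_j/(3M)\}$, $j\ge2$. The integral of $\rho^{-2}$ over each of them is at most $C$. Hence the thick points contribute at most $Cs$.

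If $x$ is thin, then $\Sigma=\Sigma(x)$ satisfies
\begin{gather*}
 \dist(\Sigma,S\setminus\Sigma)\ge(M-2)\rho(x)>\diam\Sigma.
\end{gather*}
Any two sets with this property are nested or disjoint, so at most $2\#S$ sets $\Sigma$ occur. Fix one of them and a point $p\in\Sigma$, and translate $p$ to $0$. Put $r_0:=\diam\Sigma$, $r_1:=\dist(0,S\setminus\Sigma)\le\infty$, and $R:=\epsilon r_1$. Every thin $x$ with $\Sigma(x)=\Sigma$ lies in $\{r_0/\epsilon\le|x|\le R\}$.

Let $x_0$ be any point of $U$ in this region, and set $r:=|x_0|$ and $\tau:=r/|x|+|x|/R$. By Lemma \ref{th:annulus}, $F/x$ is holomorphic and bounded on $r/2<|x|<2R$. Its Laurent expansion shows that on $r\le|x|\le R$, each $x^{j-1}F^{(j)}$ with $j\le J$ is bounded and has derivative $O(\tau/|x|)$. On the same set, $\rho/|x|=\min_{q\in\Sigma}|1-q/x|$ lies in $[1/2,1]$ and has gradient $O(\tau/|x|)$. Hence
\begin{gather*}
 \int_{r\le|x|\le R}|\nabla H|^2\le C\int_{r\le|x|\le R}\frac{\tau^2}{|x|^2}\le C.
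\end{gather*}
Letting $r$ decrease to its infimum, we see that each $\Sigma$ contributes at most $C$.
\end{proof}

Set $w:=\log^+(\eta/H)$ and $w_t:=\min\{w,t\}$. The function $w_t$ is locally Lipschitz on $X$ and vanishes off $U$.

\begin{lemma}\label{th:levels}
For $t\ge2$, we have $\int_X|\nabla w_t|^2\le Cst$.
\end{lemma}

\begin{proof}
The function $-\log\rho$ is subharmonic on $X$. Its Laplacian $\sigma$ has mass at most $2\pi(\#S-1)$, because $\sum_{p\in S}\log|x-p|-\log\rho$ is subharmonic on $\bC$ and grows like $(\#S-1)\log|x|$. On $U$, the function $\log H-J\log\rho$ is a maximum of subharmonic functions. So $\nabla^2w\le J\sigma$ on $U$.

Let $\theta$ be the piecewise affine function with nodes $\theta(0)=0$, $\theta(1)=1$, $\theta(t)=0$ that vanishes beyond $t$. Let $\zeta:X\to[0,1]$ be smooth and compactly supported. We test the inequality against $(\theta(w)-\epsilon')^+\zeta^2$ and let $\epsilon'\to0$. This gives
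\begin{gather*}
 \frac1{t-1}\int_{1<w<t}\zeta^2|\nabla w|^2
 \le\int_{0<w<1}|\nabla w|^2+J\sigma(X)+2\|\nabla\zeta\|_2\|\zeta\nabla w_t\|_2.
\end{gather*}
The first integral on the right is at most $Cs$ by Lemma \ref{th:top}. Hence the finite number $I:=\|\zeta\nabla w_t\|_2^2$ satisfies $I\le Cst+2t\|\nabla\zeta\|_2I^{1/2}$. Since $S\cup\{\infty\}$ has capacity $0$, we may let $\zeta\uparrow1$ with $\|\nabla\zeta\|_2\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{th:complex}}
By Lemma \ref{th:levels}, $w_t\in W^{1,2}(\bP^1)$, and $w_t$ vanishes on a set of $\omega$-measure at least $b$. The Poincar\'e and Moser--Trudinger inequalities \cite{Moser} give $\int\exp(w_t^2/(Cst))\,\omega\le C$. Therefore
\begin{gather}\label{eq:MT}
 \omega(\{w\ge t\})\le Ce^{-t/(Cs)}\qquad(t\ge2).
\end{gather}

Let $t\ge2$ be such that $\tau:=e^{-t}\le\eta$, and set $\tau_j:=\tau^{2^{J-j}(J+2)}$, so that $\tau_j=\tau_{j+1}^2$. Since $\deg F^{(j)}\le CD$, the area formula shows that for $0\le j<J$,
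\begin{gather*}
 \omega(\{|F^{(j)}|\le\tau_j,\ |F^{(j+1)}|>\tau_{j+1}\})\le CD\tau_j^2/\tau_{j+1}^2\le CD\tau^2.
\end{gather*}
The set $\{\rho<\tau\}\cup\{|x|>1/\tau\}$ also has measure at most $CD\tau^2$. Outside all these sets, $|a|\le\tau^{-C}$ and $|a'|\ge\tau^C$. So, for a large constant $C_1$, the inequality $[G,a]<\tau^{C_1}$ implies there that $|F|\le\tau_0$. It then implies $|F^{(j)}|\le\tau^{J+2}$ for all $j\le J$, and so $H\le\tau^2$ and $w\ge t$. With \eqref{eq:MT}, we get
\begin{gather*}
 \omega(\{[G,a]<e^{-C_1t}\})\le Ce^{-t/(Cs)}+\min\{1,CDe^{-2t}\}.
\end{gather*}
Integration in $t$ proves the first estimate.

Now let $x\in\bC$ be a root of $G=a$ of multiplicity $m_x>m_0:=J+\deg a$. Then $\ord_xF\ge m_x-\deg a$, whether or not $x$ is a pole of $a$. So $w(y)\ge(m_x-m_0)\log(1/|y-x|)-O(1)$ near $x$. In this paragraph, $O(1)$ may depend on $G$ but not on $t$. Thus $w_t=t$ on a punctured disk about $x$ of radius $\exp(-t/(m_x-m_0)-O(1))$, while $w_t=O(1)$ on a fixed small circle about $x$. The energy of $w_t$ on the annulus between them is at least $2\pi(m_x-m_0)t-O(1)$. These annuli can be taken disjoint. Letting $t\to\infty$ in Lemma \ref{th:levels}, we obtain
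\begin{gather*}
 \sum_x(m_x-m_0)^+\le Cs.
\end{gather*}
The point $x=\infty$ is covered by applying this to $G(1/z)$ and $a(1/z)$. Finally,
\begin{gather*}
 \sum_xm_x^2\le2m_0(D+\deg a)+4\Bigl(\sum_x(m_x-m_0)^+\Bigr)^2\le C(D+s^2).\qquad\qed
\end{gather*}

\section{Proximity at finite places}\label{sec:finite}

Let $k,f,a$ be as in Theorem \ref{th:dynamics}, and let $v$ be finite of residual characteristic $p\ge0$. We drop the suffix $v$. Set $\varpi:=|p|$ if $p>0$, and $\varpi:=1$ if $p=0$. If $p>0$, the product formula for $p$ shows that $k$ has an infinite place. In that case $k$ is a number field and $\bC_v=\bC_p$.

The following lemma is well known.

\begin{lemma}\label{th:isometry}
Let $h$ be analytic on an open disk $B$ of radius $r$, and suppose that $|h-\Id|\le\epsilon r$ on $B$ for some $\epsilon<\varpi$. Then $h(B)\subset B$, and $|h^m-h^{m'}|=|m-m'|\,|h-\Id|$ on $B$ for all $m,m'\ge0$.
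\end{lemma}

\begin{proof}
The function $h-\Id$ is $\epsilon$-Lipschitz on $B$. So $h$ is an isometry, and we may take $m'=0$. Summing along orbits gives $|h^m-\Id-m(h-\Id)|\le\epsilon|h-\Id|$. This settles the case $|m|\ge\varpi$. If $p>0$, the general case follows by applying it to $h,h^p,h^{p^2},\ldots$
\end{proof}

\begin{fact}[{Rivera-Letelier \cite[\S\S4--5]{RL}}]\label{th:RL}
Let $f\in\bC_p(z)$ have degree $>1$. Its quasiperiodicity domain consists of the points near which some iterates of $f$ converge uniformly to $\Id$. Some iterates converge uniformly to $\Id$ on any given connected closed affinoid in this domain, and every analytic component of the domain contains a periodic point.
\end{fact}

Let $[f^n,a]_{\can}$ be the continuous extension to $\sP^1$ of $z\mapsto[f^n(z),a(z)]$.

\begin{proposition}\label{th:finite}
For every point $\cS$ of type II, $\log[f^n,a]_{\can}(\cS)$ is $O(\log n)$ if $p>0$, and is $O(1)$ if $p=0$.
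\end{proposition}

\begin{proof}
A M\"obius conjugation over $\overline k$ changes chordal distances by bounded factors, so we may assume that $\infty$ is a critical point of $f$. Write $|\cdot|_\cS$ for the absolute value on $\bC_v(z)$ defined by $\cS$. Then $[f^n,a]_{\can}(\cS)\ge c\min\{1,|f^n-a|_\cS\}$. Suppose that the proposition fails. Then there is an increasing sequence $(n_j)$ such that $|f^{n_j}-a|_\cS\to0$ and, if $p>0$,
\begin{gather}\label{eq:fast}
 |f^{n_j}-a|_\cS\le n_j^{-j}.
\end{gather}

Let $\cS':=a(\cS)$ correspond to a closed disk of radius $r$. For large $j$ we have $|f^{n_j}-a|_\cS<\varpi r$, and hence $f^{n_j}(\cS)=\cS'$. For large $i<j$, the iterate $h=f^{n_j-n_i}$ therefore satisfies $|h-\Id|_{\cS'}=|f^{n_j}-f^{n_i}|_\cS<\varpi r$. Let $V$ be the above disk minus the residue classes that contain poles of $h$. Lemma \ref{th:isometry} applies to each residue class in $V$.

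If $p>0$, then $V$ lies in the quasiperiodicity domain, which omits the critical point $\infty$. By Fact \ref{th:RL}, we may enlarge $V$ to a bounded connected closed affinoid in that domain containing a periodic point $w$. It is a union of open disks of one radius $r'$. Replacing $h$ by another iterate of $f$, we may assume that $\sup_V|h-\Id|<\varpi r'$ and $h(w)=w$.

In both cases write $h=f^q$. After passing to a subsequence, $n_j=l+qm_j$ and $f^l(\cS)=\cS'$. By Lemma \ref{th:isometry},
\begin{gather*}
 |f^{n_j}-f^{n_i}|_\cS=|m_j-m_i|\,|h-\Id|_{\cS'},
\end{gather*}
and the last factor is positive. So the distinct integers $m_j$ form a Cauchy sequence in $\bC_v$. This is absurd if $p=0$. If $p>0$, they converge to some $m_\infty\in\bZ_p$, and $|m_j-m_\infty|=O(n_j^{-j})$ by \eqref{eq:fast}.

Let $V'$ be the component of $f^{-l}(V)$ in $\sP^1$ containing $\cS$. It is a connected affinoid, and $f^l(V')=V$. By Lemma \ref{th:isometry}, $h^{m_j}\circ f^l$ converges uniformly on $V'$, with error $O(n_j^{-j})$. The limit agrees with $a$ at $\cS$, and so it equals $a$ by the identity principle.

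Choose $x\in V'$ with $f^l(x)=w$. Both points are algebraic. In a local coordinate $u$ at $x$ defined over $\overline\bQ$, write $f^l=w+\alpha u^t+\cdots$ with $\alpha\ne0$. By Cauchy's estimates, each fixed Taylor coefficient of $h^{m_j}\circ f^l-a$ at $x$ is $O(n_j^{-j})$. Set $\lambda:=h'(w)$, so that $|\lambda-1|<\varpi$.

If $\lambda\ne1$, then $\lambda$ is not a root of unity, and the coefficient of $u^t$ is $\alpha(\lambda^{m_j}-\beta)$. If $\lambda=1$, write $h(z)=z+\alpha'(z-w)^{t'}+\cdots$ with $\alpha'\ne0$. Then the coefficient of $u^{tt'}$ is $\alpha'\alpha^{t'}(m_j-\beta)$. In both cases $\beta$ is algebraic and independent of $j$, so the coefficient is non-zero for large $j$.

For fixed algebraic $\lambda,\beta$ with $|\lambda|=1$ and for $m\ge2$, each of $|\lambda^m-\beta|$ and $|m-\beta|$ is either $0$ or at least $m^{-C}$. For the first this is the theory of linear forms in $p$-adic logarithms \cite{Yu}, and for the second it is Liouville's inequality. This contradicts the bound $O(n_j^{-j})$.
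\end{proof}

\section{Proofs of Theorems \ref{th:dynamics} and \ref{th:proximity}}\label{sec:final}

First let $f,a\in\bC(z)$, and choose $l$ with $d^l>\deg a$. Then $a$ is not constant on a generic fiber of $f^l$. So there are a small disk $B$, a bi-Lipschitz conformal map $\iota$ on $B$, and $c>0$ such that $f^l\circ\iota=f^l$ and $[a,a\circ\iota]\ge2c$ on $B$ (compare \cite[Lemma 2.2]{OkuVolume}). For $n\ge l$ and $z\in B$, we have $[f^n,a]\ge c$ at $z$ or at $\iota(z)$. Hence the hypothesis of Proposition \ref{th:complex} holds for $G=f^n$, with $b$ independent of $n$. Since $f^n$ has at most $(2d-2)n$ critical values,
\begin{gather}\label{eq:iterates}
 \int_{\bP^1}\log\frac1{[f^n,a]}\,\omega=O(n),\qquad\sum_x(\ord_x[f^n=a])^2=O(d^n).
\end{gather}

\begin{proof}[Proof of Theorem $\ref{th:dynamics}$]
The field generated by the coefficients of $f$ and $a$ embeds in $\bC$. So \eqref{eq:iterates} gives $\delta([f^n=a])=O(d^{-n})$. Since $h_{\hat g_f}([f^n=a])\le Cd^{-n}$ by \cite[Lemma 9.2]{Oku}, Theorem \ref{th:upper} yields (i).

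At every place $v$, we have
\begin{multline*}
 [f^n=a]-(d^n+\deg a)\mu_{f,v}\\
 =\Delta\bigl(\log[f^n,a]_{\can,v}-g_{f,v}\circ f^n+T_{a,v}-(\deg a)g_{f,v}\bigr).
\end{multline*}
The last three functions are bounded uniformly in $n$. Integrating by parts,
\begin{gather*}
 d^n|R_{n,v}(\phi)|\le\int\bigl(C-\log[f^n,a]_{\can,v}\bigr)\,\rd|\Delta\phi|.
\end{gather*}
Now (ii) follows from \eqref{eq:iterates}, and (iii) from Proposition \ref{th:finite}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:proximity}$]
If $v$ is infinite, then $0\le-\omega(D)\log\sup_D[f^n,a]\le Cn$ by \eqref{eq:iterates}. If $v$ is finite, then the closure of $D$ in $\sP^1(\bC_v)$ contains a point $\cS$ of type II. By continuity, $1\ge\sup_D[f^n,a]_v\ge[f^n,a]_{\can,v}(\cS)$, and Proposition \ref{th:finite} applies.
\end{proof}

\end{document}
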